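\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\title{Existence, uniqueness, and duality of optimal Markovian couplings for L\'evy processes}
\author{Claude}
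\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the real L\'evy processes that can be coupled, from any two starting points, so as to minimize the mean of every concave function of the distance at every time among all bicausal (co-adapted) couplings.
They are exactly the processes whose L\'evy measure is unimodal at zero.
No condition on symmetry, moments or activity is needed, and a Gaussian part is allowed.
Outside the symmetric case, existence was known only for finite activity, by a theorem of Kendall, Majka and Mijatovi\'c.
We construct the optimal coupling from random walks along vanishing time shifts, identify its generator, and use a self-duality of the distance process to show that it is unique in law and strong Markov.
We also compute the tail of the fastest coupling time within a factor of two.
\end{abstract}

\begin{description}
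\item[Mathematics Subject Classification (2020):] 60G51, 49Q22, 60J76
\item[Keywords:] Markovian coupling, bicausal optimal transport, L\'evy process, concave cost, unimodality, duality.
\end{description}

\section{Introduction}

A basic question about two copies of a Markov process is how closely they can be brought together.
For Brownian motion started from \(a>0\) and from \(0\), the answer is the mirror coupling
\begin{equation}
\label{eqn-mirror}
X_t=a+B_t,\qquad Y_t=-B_t\qquad\text{until }X\text{ and }Y\text{ meet},
\end{equation}
after which the copies move together.
This one coupling minimizes \(E[\phi(|X_t-Y_t|)]\) for every time \(t\) and every increasing concave \(\phi\) \citep{HS13}.
The choice \(\phi=\1_{(0,\infty)}\) shows that it also meets as early as possible.

Reflection requires symmetry.
For a L\'evy process \(L\) with asymmetric jumps, the best coupling at a given time may have to look into the future.
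One therefore works with \emph{bicausal} couplings, also called co-adapted or immersion couplings, in which both copies are L\'evy processes for a common filtration.
Writing \(\Pi_{\mathrm{bc}}(a)\) for the bicausal couplings started from \((a,0)\), we consider
\begin{equation}
\label{eqn-problem}
\mathcal{T}_t(a;\phi):=\inf_{(X,Y)\in\Pi_{\mathrm{bc}}(a)}E[\phi(|X_t-Y_t|)].
\end{equation}
We call a coupling \emph{optimal} if it attains \eqref{eqn-problem} for all \(t\) and all non-negative concave \(\phi\) at once.
The problem is to decide which L\'evy processes have optimal couplings, and to find them.

\citet{KMM24} constructed an optimal Markovian coupling for compound Poisson processes with a unimodal, possibly asymmetric, jump distribution.
Their proof uses uniformization and needs a finite jump rate.
To our knowledge, the case of infinite activity has remained open.
It contains the asymmetric stable, tempered stable and gamma processes.
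Two difficulties stand in the way of a limiting argument.
First, bicausal transport is unstable under weak convergence.
Compensated processes with small positive jumps approximate Brownian motion, but their covariations are non-negative, so their couplings cannot approach \eqref{eqn-mirror}.
Second, sampling on a time grid destroys unimodality.
If the jumps are uniform on \([0,1]\), the law of \(L_h\) is not unimodal for any \(h>0\).

We deal with both difficulties by the method of \citet{JL26}.
They transfer couplings between a process and its discrete approximation by gluing, at the price of a small common shift of the filtrations, and they show that bicausality is recovered as the shift vanishes.
Their method allows the approximation to have different marginals from the original process.
We use this freedom to replace each increment of \(L\) by a nearby variable with a unimodal density.

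The first result is a classification.
By Theorems \ref{thm-exist} and \ref{thm-nec}, for every real L\'evy process with L\'evy measure \(\nu\),
\begin{equation}
\label{eqn-class}
\text{an optimal coupling exists for every }a>0\quad\Longleftrightarrow\quad\nu\text{ is unimodal at }0.
\end{equation}

The second result, Theorem \ref{thm-unique}, shows that the optimal coupling is unique in law and strong Markov, and characterizes it by an explicit martingale problem.
Until the copies meet, their Gaussian parts are opposite, and each jump replaces the interval \([Y,X]\) by a larger interval, by a smaller interval, or by a point.
Let \(\sigma^2\) be the Gaussian variance and let \(N_+,N_-\) be the two tails of \(\nu\).
On \((0,\infty)\), the distance \(D=X-Y\) has generator
\begin{gather}
\cA\phi(a)=2\sigma^2\phi''(a)+\int_0^\infty k(a,c)\phi''(c)\md c,\label{eqn-A}\\
k(a,c):=\inf_{\substack{p,q\geq0\\p+q=|a-c|}}\int_0^{a\wedge c}\bigl[N_+(p+s)+N_-(q+s)\bigr]\md s.\label{eqn-k}
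\end{gather}
The kernel \(k\) is symmetric even when \(\nu\) is not.
This leads to the self-duality
\begin{equation}
\label{eqn-dual}
E_a[D_t\wedge c]=E_c[D_t\wedge a],
\end{equation}
where the subscript is the initial distance.
Uniqueness is deduced from this duality.

The third result concerns the meeting time \(\tau\) of the optimal coupling, which is stochastically the smallest among bicausal couplings.
Let \(S\) be the symmetric L\'evy process defined by \(E[e^{i\theta S_t}]=|E[e^{i\theta L_t}]|\).
Theorem \ref{thm-time} gives
\begin{equation}
\label{eqn-time}
P(|S_t|\leq a/2)\leq P_a(\tau>t)\leq P(|S_t|\leq a)\leq2P(|S_t|\leq a/2).
\end{equation}
For the gamma process, this shows that bicausal couplings can miss the total variation bound by an arbitrarily large factor.
All our results are one-dimensional.

\subsection{Related literature}

The study of optimal Markovian couplings goes back to \citet{Chen94}.
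Reflection-type couplings of symmetric L\'evy processes were constructed by \citet{Majka17} and \citet{Bot17}.
When \(\nu\) is symmetric and unimodal, our coupling reduces to this known reflection coupling.
Couplings for asymmetric L\'evy noise appear in \citet{LW19} and \citet{LSW20}, and total variation bounds in terms of the symbol appear in \citet{SSW12}.
These three papers give upper bounds and do not identify a minimizer of \eqref{eqn-problem}.
For the quadratic cost, optimal couplings of L\'evy processes were found by \citet{KL25} among Feller couplings and by \citet{LO26} among all immersion couplings.

The closest work is \citet{KMM24}.
It combines the solution of the concave transport problem on the line by \citet{McCann99} with the fastest coupling of random walks of \citet{Rogers99}.
The discrete-time statements in Section \ref{sec-walk} belong to these authors, and we include short proofs that exhibit the symmetry behind \eqref{eqn-dual}.
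Our jump rule extends the rule of \citet{KMM24} to infinite measures.
Its description by level sets follows the excursion coupling of \citet{Juillet20}.

Causal transport was introduced by \citet{Lassalle18}.
Its stability was studied by \citet{EP24} in discrete time and by \citet{JL26} in continuous time.
The latter paper solves a discretized problem by backward induction and passes to the limit, proving that the synchronous coupling of scalar fractional SDEs is optimal for submodular costs.
Section \ref{sec-disc} adapts this scheme to jump processes and concave costs.
The use of duality to prove uniqueness for a martingale problem is classical; see \citet[Section 4.4]{EK86}.

\subsection{Outline}

Section \ref{sec-prelim} sets up the problem.
Section \ref{sec-nested} treats random walks and the corresponding problem for L\'evy measures.
Optimal couplings are constructed in Section \ref{sec-disc} and identified in Section \ref{sec-dual}.
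Section \ref{sec-nec} proves the necessity in \eqref{eqn-class}, and Section \ref{sec-time} proves \eqref{eqn-time}.

\section{Preliminaries}
\label{sec-prelim}

\subsection{Notations}

Let \(L\) be a real L\'evy process with \(L_0=0\).
Its triplet relative to the truncation \(\chi(u)=(-1)\vee(u\wedge1)\) is \((b,\sigma^2,\nu)\), where \(\sigma\geq0\).
For \(r\geq0\) we put
\[
N_+(r)=\nu((r,\infty)),\qquad N_-(r)=\nu((-\infty,-r)),\qquad N=N_++N_-.
\]
A function is \emph{unimodal at} \(z_0\) if it is non-decreasing to the left of \(z_0\) and non-increasing to the right.

\begin{asmp}[Unimodality]
\label{asmp-uni}
We have \(\nu(\mathrm{d}u)=f(u)\md u\), where \(f\) is unimodal at \(0\).
Equivalently, \(N_+\) and \(N_-\) are convex on \((0,\infty)\).
\end{asmp}

The Lebesgue measure of \(I\subseteq\R\) is denoted by \(|I|\).
Two intervals are \emph{comparable} if one contains the other.
A family of intervals is \emph{nested} if any two members are comparable.
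Given a nested family of compact intervals and \(c>0\), there is a compact interval of length \(c\) that is comparable with every member.
Indeed, choose it between the union of the members of length at most \(c\) and the intersection of the others.

\subsection{Bicausal couplings}

\begin{defn}[Bicausal coupling]
For \(a\geq0\), the class \(\Pi_{\mathrm{bc}}(a)\) consists of the pairs \((X,Y)\) of c\`adl\`ag processes, adapted to some filtration \((\cH_t)\), with the following property.
Each of \(X-a\) and \(Y\) has the law of \(L\), and for every \(t\) its increments after \(t\) are independent of \(\cH_t\).
We write \(D=X-Y\) and \(\tau=\inf\{t:D_t=0\}\).
\end{defn}

For processes with independent increments, this agrees with the definition by conditional independence in \citet{Lassalle18} and \citet{JL26}.
We may assume that \((\cH_t)\) satisfies the usual conditions.
Other starting points reduce to \((a,0)\) by translation and exchange of the two copies.
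The \emph{synchronous} coupling is \((a+L,L)\).

Let \(\Gamma(\nu)\) be the set of measures on \(\R^2\setminus\{0\}\) whose two marginals agree with \(\nu\) on \(\R\setminus\{0\}\).
Mass on a coordinate axis represents a jump of only one copy.
Every \(\gamma\in\Gamma(\nu)\) satisfies
\begin{equation}
\label{eqn-levy}
\int1\wedge(u^2+v^2)\md\gamma\leq2\int1\wedge u^2\md\nu.
\end{equation}
For \(\rho\in[-1,1]\), \(\gamma\in\Gamma(\nu)\) and \(g\in C_b^2(\R^2)\), define
\begin{align*}
\cL^{\rho,\gamma}g(x,y)={}&b(g_x+g_y)+\frac{\sigma^2}{2}(g_{xx}+2\rho g_{xy}+g_{yy})\\
&+\int\bigl[g(x+u,y+v)-g(x,y)-\chi(u)g_x-\chi(v)g_y\bigr]\gamma(\mathrm{d}u,\mathrm{d}v).
\end{align*}
This function is bounded, uniformly in \((\rho,\gamma)\).
The operator generates a planar L\'evy process which is a bicausal coupling.
We call it the \emph{frozen coupling} with parameters \((\rho,\gamma)\).

\begin{lem}
\label{lem-char}
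For every bicausal coupling there are predictable \(\rho_t\in[-1,1]\) and \(\gamma_t\in\Gamma(\nu)\) such that
\(g(X_t,Y_t)-\int_0^t\cL^{\rho_s,\gamma_s}g(X_s,Y_s)\md s\)
is a martingale for all \(g\in C_b^2(\R^2)\).
\end{lem}
\begin{proof}
The pair is a semimartingale, and both marginals of its jump compensator equal \(\mathrm{d}t\otimes\nu\) away from zero.
The estimate \eqref{eqn-levy} shows that this compensator is absolutely continuous in time.
It therefore has the form \(\mathrm{d}t\,\gamma_t\) with \(\gamma_t\in\Gamma(\nu)\).
By the Kunita--Watanabe inequality, the continuous martingale parts satisfy \(\mathrm{d}\langle X^c,Y^c\rangle_t=\rho_t\sigma^2\md t\) with \(|\rho_t|\leq1\).
It\^o's formula gives the claim.
\end{proof}

Conversely, the martingale property in Lemma \ref{lem-char} determines the semimartingale characteristics \citep[Theorem II.2.42]{JS03}.
In particular, it implies that both coordinates are L\'evy processes for the given filtration.

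We will also use the following fact \citep[Corollary 8.9]{Sato99}.
If \(Z\) is a L\'evy process in \(\R^d\) with L\'evy measure \(\gamma\), and \(g\) is bounded, continuous and zero near the origin, then
\begin{equation}
\label{eqn-small}
\lim_{t\downarrow0}t^{-1}E[g(Z_t)]=\int g\md\gamma.
\end{equation}

\subsection{Concave costs}

Let \(\sC\) be the set of concave functions \(\phi:[0,\infty)\to[0,\infty)\) with \(\phi(0)=0\), and put \(\phi_c(r)=r\wedge c\).
Each \(\phi\in\sC\) can be written as
\begin{equation}
\label{eqn-rep}
\phi(r)=\phi(0+)\1_{\{r>0\}}+\phi'(\infty)r+\int_{(0,\infty)}\phi_c(r)\,(-\phi'')(\mathrm{d}c).
\end{equation}
Moreover, \(\phi_c(r)/c\uparrow\1_{\{r>0\}}\) as \(c\downarrow0\), and \(\phi_c(r)\uparrow r\) as \(c\uparrow\infty\).
An inequality between expected costs thus holds on \(\sC\) once it holds for every \(\phi_c\).

\begin{defn}[Optimal coupling]
A coupling in \(\Pi_{\mathrm{bc}}(a)\) is \emph{optimal} if it attains \(\mathcal{T}_t(a;\phi)\) for every \(t\geq0\) and \(\phi\in\sC\).
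\end{defn}

\begin{lem}
\label{lem-order}
For any L\'evy process, an optimal coupling satisfies \(D_t\geq0\) for all \(t\), almost surely.
\end{lem}
\begin{proof}
Comparison with the synchronous coupling gives \(E|D_t|\leq a\).
Let \(\chi_R(u)=R\chi(u/R)\).
The variable \(\chi_R(X_t-a)-\chi_R(Y_t)\) has mean zero and is bounded in absolute value by \(|D_t-a|\).
Letting \(R\to\infty\) gives \(E[D_t]=a\), so \(D_t\geq0\) almost surely.
Right continuity completes the proof.
\end{proof}

\section{Nested couplings}
\label{sec-nested}

\subsection{Random walks}
\label{sec-walk}

For a probability measure \(\mu\) on \(\R\) and \(a,c\geq0\), set
\[
K_\mu(a,c):=\sup_{z\in\R}\bigl(\mu*\1_{[0,a]}*\1_{[0,c]}\bigr)(z).
\]
This function is symmetric in \((a,c)\) and is at most \(a\wedge c\).

\begin{lem}
\label{lem-step}
\begin{enumerate}[(i)]
\item If \(\xi\) and \(\eta\) have law \(\mu\), then \(E[|a+\xi-\eta|\wedge c]\geq K_\mu(a,c)\).
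\item Suppose that \(\mu\) has a unimodal density.
There is a joint law \(\pi_a\) of \((\xi,\eta)\), measurable in \(a\), for which \(a+\xi-\eta\geq0\) and equality holds in (i) for all \(c\).
Moreover, \(K_\mu(\cdot,c)\in\sC\).
\end{enumerate}
\end{lem}
\begin{proof}
Put \(G(z)=\mu((z-a,z])=P(a+\xi>z)-P(\eta>z)\).
Then \(K_\mu(a,c)\) is the supremum of \(\int_IG\) over intervals \(I\) of length \(c\).
For such an interval, \(g(x)=|I\cap(-\infty,x)|\) satisfies \(g(x)-g(y)\leq|x-y|\wedge c\).
Since \(E[g(a+\xi)-g(\eta)]=\int_IG\), we obtain (i).

For (ii), we may assume that the density \(m\) is unimodal at \(0\).
The derivative \(G'(z)=m(z)-m(z-a)\) is non-negative for \(z<0\), non-increasing on \((0,a)\), and non-positive for \(z>a\).
Hence \(G\) is unimodal, and \(\{G>\ell\}\) is a bounded interval \((y_\ell,x_\ell)\) for \(0<\ell<\max G\).
Under Lebesgue measure in \(\ell\), the endpoints \(y_\ell\) and \(x_\ell\) have densities \((G')^+\) and \((G')^-\).

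Let the law of \((a+\xi,\eta)\) be the image of this measure under \(\ell\mapsto(x_\ell,y_\ell)\), plus the measure \(m(z)\wedge m(z-a)\md z\) placed on the diagonal.
It has the required marginals.
Choose an interval \(I\) of length \(c\) comparable with every \([y_\ell,x_\ell]\).
Then
\[
E[(a+\xi-\eta)\wedge c]=\int|I\cap[y_\ell,x_\ell]|\md\ell=\int_IG\leq K_\mu(a,c),
\]
so equality holds.
The left side is concave in \(c\).
By symmetry, \(K_\mu\) is also concave in \(a\).
\end{proof}

For \(\mu\) as in (ii), define \(T\phi(a)=E_{\pi_a}[\phi(a+\xi-\eta)]\).

\begin{prop}
\label{prop-walk}
Let \((\xi_j,\eta_j)_{j\geq1}\) be adapted to a filtration \((\cH_j)_{j\geq0}\).
Suppose that each of \(\xi_j,\eta_j\) has law \(\mu\) and is independent of \(\cH_{j-1}\).
Put \(\hat D_n=a+\sum_{j\leq n}(\xi_j-\eta_j)\).
Then
\[
E[\phi(|\hat D_n|)]\geq T^n\phi(a)\qquad\text{for all }n\geq0\text{ and }\phi\in\sC.
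\]
Equality holds if \((\xi_j,\eta_j)\) has conditional law \(\pi_{\hat D_{j-1}}\) given \(\cH_{j-1}\) for every \(j\).
\end{prop}
\begin{proof}
By Lemma \ref{lem-step} and \eqref{eqn-rep}, the operator \(T\) maps \(\sC\) to itself, and
\(E[\phi(|\hat D_j|)\mid\cH_{j-1}]\geq T\phi(|\hat D_{j-1}|)\) for \(\phi\in\sC\).
Equality holds for the stated conditional law.
The result follows by backward induction.
\end{proof}

\subsection{L\'evy measures}

Assumption \ref{asmp-uni} is in force from here to the end of Section \ref{sec-dual}.
Fix \(a>0\), and think of the two copies as being at \(a\) and \(0\).
Let \(\Gamma_a(\nu)\) consist of the \(\gamma\in\Gamma(\nu)\) under which the new distance \(r:=a+u-v\) is non-negative.
We identify such a jump \((u,v)\) with the interval \(J=[v,a+u]\) of length \(r\).
Set
\[
G_a(z)=\nu((z-a,z))\quad\text{for }z\notin[0,a],\qquad
Q_a(z)=N_+(z)+N_-(a-z)\quad\text{for }z\in(0,a).
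\]
The function \(G_a\) decreases to zero as \(z\) moves away from \([0,a]\), and \(Q_a\) is convex.

\begin{defn}[Nested jump measure]
\label{defn-gamma}
The measure \(\gamma_a\) is the sum of the following three parts, with the null jump \(J=[0,a]\) discarded.
\begin{enumerate}[(i)]
\item With intensity \(f(z)\wedge f(z-a)\md z\), the interval \(J\) is the point \(\{z\}\).
\item With intensity \(\mathrm{d}\ell\) on \((0,\infty)\), it is the closure of \([0,a]\cup\{G_a>\ell\}\).
\item With intensity \(\mathrm{d}\ell\) on \((\inf Q_a,\infty)\), it is the closure of \(\{Q_a<\ell\}\).
\end{enumerate}
We let \(\gamma_0\) be the image of \(\nu\) under \(u\mapsto(u,u)\).
\end{defn}

Both \(G_a'\) and \(-Q_a'\) equal \(f(z)-f(z-a)\) almost everywhere.
Thus, in (ii) and (iii) together, the left endpoints other than \(0\) have density \((f(z)-f(z-a))^+\).
The right endpoints other than \(a\) have density \((f(z-a)-f(z))^+\).
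Adding (i) shows that \(\gamma_a\in\Gamma_a(\nu)\).

The intervals in (ii) and (iii), together with \([0,a]\), form a nested family.
Each is therefore determined by its length.
The construction is measurable in \(a\), so there is a Borel function \(U\) with \(U(a,a)=0\) and
\begin{equation}
\label{eqn-U}
u=U(a,r)\qquad\gamma_a\text{-a.e. on }\{r>0\}.
\end{equation}

\begin{rmk}
Suppose that \(L\) has only positive jumps.
The lower copy then makes its jumps of size less than \(a\) alone.
When it makes a larger jump, the upper copy jumps to the same point.
The upper copy also jumps alone, by \(u>0\), with intensity \((f(u)-f(u+a))\md u\).
\end{rmk}

For \(\gamma\in\Gamma_a(\nu)\), define
\[
k_\gamma(c)=\int(c-r)^+\md\gamma\quad\text{for }0<c<a,\qquad
k_\gamma(c)=\int(r-c)^+\md\gamma\quad\text{for }c>a.
\]
Taking \(p=q\) in \eqref{eqn-k} gives
\begin{equation}
\label{eqn-kbound}
k(a,c)\leq(a\wedge c)\,N(|a-c|/2)<\infty\qquad\text{for }c\neq a.
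\end{equation}

\begin{lem}
\label{lem-jump}
Every \(\gamma\in\Gamma_a(\nu)\) satisfies \(k_\gamma(c)\leq k(a,c)\) for \(c\neq a\).
Equality holds for almost every \(c\) if and only if \(\gamma=\gamma_a\).
\end{lem}
\begin{proof}
The marginal conditions and the inequality \(v\leq a+u\) give
\[
\gamma(z\in J)=G_a(z)\quad\text{for }z\notin[0,a],\qquad
\gamma(z\notin J)=Q_a(z)\quad\text{for }z\in(0,a).
\]
Let \(I\) be a compact interval of length \(c\) comparable with \([0,a]\).
If \(c>a\), write \(I=[-q,a+p]\). Then
\[
k_\gamma(c)\leq\int|J\setminus I|\md\gamma=\int_{\R\setminus I}G_a=\int_0^a[N_+(p+s)+N_-(q+s)]\md s.
\]
If \(c<a\), write \(I=[p,a-q]\). Then
\[
k_\gamma(c)\leq\int|I\setminus J|\md\gamma=\int_IQ_a=\int_0^c[N_+(p+s)+N_-(q+s)]\md s.
\]
In both cases \(p+q=|a-c|\), which proves the inequality.
The two integrands with respect to \(\gamma\) agree exactly when \(J\) is a point or is comparable with \(I\).

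Choose \(I_c\) of length \(c\) comparable with \([0,a]\) and with all intervals in Definition \ref{defn-gamma}(ii) and (iii).
For \(\gamma=\gamma_a\) and \(I=I_c\), the displays are equalities.
Hence \(k_{\gamma_a}(c)=k(a,c)\), and \(I_c\) attains the infimum in \eqref{eqn-k}.

Conversely, suppose that \(k_\gamma=k_{\gamma_a}\) almost everywhere.
Both functions are finite and convex on \((0,a)\) and on \((a,\infty)\), so they agree there.
By the equality case above, \(\gamma\)-almost every \(J\) of positive length is comparable with \(I_c\) for all rational \(c\neq a\).
At most one compact interval of a given length \(r>0\) has this property, since two such intervals both contain \(I_c\) for \(c\) arbitrarily close to \(r\).
For \(r=a\) this interval is \([0,a]\), which carries no mass.

On \((0,\infty)\setminus\{a\}\), the distribution of \(r\) under \(\gamma\) is the second derivative of \(k_\gamma\).
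It follows that \(\gamma=\gamma_a\) on \(\{r>0\}\).
On \(\{r=0\}\) we have \(u=v-a\), and the marginal conditions determine the remaining mass.
\end{proof}

Let \(\sC^2\) be the set of functions \(\phi=\int_0^\infty\phi_c\,w(c)\md c\), where \(w\geq0\) is continuous with compact support in \([0,\infty)\).
Then \(\phi''=-w\), and we extend \(\phi\) to a function in \(C_b^2(\R)\).
We define \(\cA\phi(a)\) by \eqref{eqn-A} for \(a>0\), and set \(\cA\phi(0)=0\).

\begin{lem}
\label{lem-gen}
Let \(\phi\in\sC^2\), \(g(x,y)=\phi(x-y)\), \(x-y=a>0\) and \(\gamma\in\Gamma_a(\nu)\).
Then
\[
\cL^{\rho,\gamma}g(x,y)=(1-\rho)\sigma^2\phi''(a)+\int_0^\infty k_\gamma(c)\phi''(c)\md c\geq\cA\phi(a),
\]
with equality for \((\rho,\gamma)=(-1,\gamma_a)\).
\end{lem}
\begin{proof}
Put \(e_R(u,v)=\int_v^u\1_{\{1<|z|<R\}}\md z\) for \(1<R\leq\infty\).
These functions vanish outside the set \(\{|u|\vee|v|>1\}\), which has finite \(\gamma\)-measure, and they are at least \(-a\).
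The marginal conditions give \(\int e_R\md\gamma=0\) for finite \(R\).
Both \(e_R^+\) and \(e_R^-\) increase with \(R\).
Hence \(e_\infty=(u-v)-(\chi(u)-\chi(v))\) is integrable with integral zero.

The jump part of \(\cL^{\rho,\gamma}g\) is therefore \(\int[\phi(r)-\phi(a)-\phi'(a)(r-a)]\md\gamma\).
By Taylor's formula and Tonelli's theorem, this equals \(\int k_\gamma(c)\phi''(c)\md c\).
The rest follows from Lemma \ref{lem-jump} and \(\phi''\leq0\).
\end{proof}

\section{Discrete approximation}
\label{sec-disc}

We now construct an optimal coupling.
Put \(h_n=2^{-n}\) and \(j_n(t)=\lfloor t/h_n\rfloor\).
The approximating walk has to be matched with \(L\) one increment at a time, so that gluing preserves bicausality on the grid.

\begin{lem}
\label{lem-approx}
For all large \(n\), there is a joint law \(\Lambda_n\) of the path \(L|_{[0,h_n]}\) and a variable \(\xi\) with the following properties.
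\begin{enumerate}[(i)]
\item The law \(\mu_n\) of \(\xi\) has a unimodal density.
\item If \((L^j,\xi_j)_{j\geq1}\) are independent with law \(\Lambda_n\), then for each \(t\) the sum \(\sum_{j\leq j_n(t)}(L^j_{h_n}-\xi_j)\) tends to zero in probability.
\end{enumerate}
\end{lem}
\begin{proof}
Let \(\nu_n(\mathrm{d}u)=(f(u)\wedge n)\md u\).
Its mass \(\lambda_n\) is at most \(2n+N(1)\).
For large \(n\), the measure \(\nu-\nu_n\) is carried by \([-1,1]\), and \(\int u^2\md(\nu-\nu_n)\to0\).
Write
\[
L_t=b_nt+\sigma B_t+C^n_t+R^n_t
\]
with independent terms.
Here \(B\) is a Brownian motion, \(C^n\) is compound Poisson with L\'evy measure \(\nu_n\), and \(R^n\) is a pure jump martingale with L\'evy measure \(\nu-\nu_n\).

If \(C^n\) jumps during \([0,h_n]\), let \(\xi-b_nh_n\) be its first jump.
Otherwise let \(\xi-b_nh_n=(\sigma+1/n)B_{h_n}\).
The law of \(\xi-b_nh_n\) is a mixture of densities that are unimodal at \(0\), which proves (i).

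For (ii), apply this construction to consecutive grid intervals, and put \(t_n=h_nj_n(t)\).
The probability that \(C^n\) jumps at least twice in some interval before \(t_n\) is at most \(th_n\lambda_n^2\to0\).
Outside this event, the sum in (ii) equals
\[
R^n_{t_n}-\frac1nB_{t_n}+\Bigl(\sigma+\frac1n\Bigr)\sum_{j\leq j_n(t)}\bigl(B_{jh_n}-B_{(j-1)h_n}\bigr)\1_{\{C^n\text{ jumps in the }j\text{th interval}\}}.
\]
The first two terms tend to zero in \(L^2\).
The last sum has second moment at most \(th_n\lambda_n\to0\).
\end{proof}

Let \(T_n\) be the operator of Section \ref{sec-walk} associated with \(\mu_n\).
The next proof follows the shadowing and time shift arguments of \citet[Sections 3 and 4]{JL26}.

\begin{thm}[Existence]
\label{thm-exist}
Under Assumption \ref{asmp-uni}, there is an optimal coupling in \(\Pi_{\mathrm{bc}}(a)\) for every \(a\geq0\).
Moreover,
\[
\mathcal{T}_t(a;\phi_c)=\lim_{n\to\infty}T_n^{j_n(t)}\phi_c(a)\qquad\text{for all }t,c>0.
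\]
\end{thm}
\begin{proof}
\emph{Step 1.} We shadow an arbitrary \((X,Y)\in\Pi_{\mathrm{bc}}(a)\) by a pair of walks.
Given the path increment of \(X\) on the \(j\)th grid interval, sample \(\xi_j\) from the corresponding conditional law under \(\Lambda_n\), using fresh randomness.
Sample \(\eta_j\) from the path increment of \(Y\) in the same way.
Enlarge \(\cH_{jh_n}\) by the randomness used in the first \(j\) steps.
Then \((\xi_j,\eta_j)\) satisfies the hypotheses of Proposition \ref{prop-walk}.

For each copy separately, the pairs formed by a path increment and its sampled variable are independent with law \(\Lambda_n\).
By Lemma \ref{lem-approx} and stochastic continuity, \(\hat D_{j_n(t)}-D_t\to0\) in probability.
Since \(\phi_c\) is bounded and Lipschitz, Proposition \ref{prop-walk} gives
\begin{equation}
\label{eqn-lower}
E[\phi_c(|D_t|)]\geq\limsup_{n\to\infty}T_n^{j_n(t)}\phi_c(a).
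\end{equation}

\emph{Step 2.} We lift the optimal pair of walks.
Let \((\xi_j,\eta_j)\) attain equality in Proposition \ref{prop-walk} for \(\mu_n\).
Using fresh randomness and the reverse conditional law under \(\Lambda_n\), sample one path increment given \(\xi_j\) and one given \(\eta_j\).
Concatenation gives a pair \((X^n,Y^n)\) started from \((a,0)\).

Each sampled increment has the law of \(L|_{[0,h_n]}\) and is independent of all earlier steps of both copies.
Thus \(X^n-a\) and \(Y^n\) have exactly the law of \(L\).
At each grid time \(s\), the future increments of either process are independent of \((X^n,Y^n)|_{[0,s]}\).
In other words, the coupling is bicausal after the time shift \(t\mapsto h_n\lceil t/h_n\rceil\).
As in Step 1,
\begin{equation}
\label{eqn-upper}
E[\phi_c(|X^n_t-Y^n_t|)]-T_n^{j_n(t)}\phi_c(a)\longrightarrow0.
\end{equation}

\emph{Step 3.} We let the shift vanish.
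The laws of \((X^n,Y^n)\) have fixed marginals, so they are tight in the product of two Skorokhod spaces.
Let \((X,Y)\) be a limit along a subsequence.
Its marginals have no fixed discontinuities, so all finite-dimensional distributions converge.
The independence in Step 2 passes to the limit for dyadic \(s\), and then to all \(s\) by right continuity.
Hence \((X,Y)\in\Pi_{\mathrm{bc}}(a)\).

By \eqref{eqn-upper}, \(E[\phi_c(|D_t|)]\) is the limit of \(T_n^{j_n(t)}\phi_c(a)\) along this subsequence, for all \(t\) and \(c\).
By \eqref{eqn-lower}, no bicausal coupling has a smaller cost.
In view of \eqref{eqn-rep}, the coupling is optimal.
The argument applies within any subsequence, so the full sequence converges.
\end{proof}

\section{Duality and uniqueness}
\label{sec-dual}

On the half-plane \(\{x\geq y\}\), define
\[
\cL^*g(x,y)=
\begin{cases}
\cL^{-1,\gamma_{x-y}}g(x,y)&\text{if }x>y,\\
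\cL^{1,\gamma_0}g(x,y)&\text{if }x=y.
\end{cases}
\]

\begin{defn}[Nested coupling]
A \emph{nested coupling} is an adapted c\`adl\`ag process \((X,Y)\) with \(X\geq Y\) such that
\(g(X_t,Y_t)-\int_0^t\cL^*g(X_s,Y_s)\md s\) is a martingale for every \(g\in C_b^2(\R^2)\).
Its initial value may be random.
\end{defn}

By Lemma \ref{lem-gen}, for a nested coupling and \(\phi\in\sC^2\),
\begin{equation}
\label{eqn-mp}
\phi(D_t)-\int_0^t\cA\phi(D_s)\md s\quad\text{is a martingale.}
\end{equation}
In particular, \(\phi(D)\) is a non-negative supermartingale.
Therefore \(D_t\) and \(D_{t-}\) are positive for \(t<\tau\), and \(D_t=0\) for \(t\geq\tau\).

\begin{thm}[Identification]
\label{thm-unique}
Suppose that Assumption \ref{asmp-uni} holds.
A coupling in \(\Pi_{\mathrm{bc}}(a)\) is optimal if and only if it is nested.
This coupling is unique in law and strong Markov, and its distance process satisfies \eqref{eqn-dual}.
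\end{thm}

The proof uses two lemmas.
The first identifies the characteristics of an optimizer.

\begin{lem}
\label{lem-identify}
Every optimal coupling is nested.
\end{lem}
\begin{proof}
By Lemma \ref{lem-order}, \(D\geq0\).
Fix \(\phi\in\sC^2\).
Let \(\Phi_h(a)\) be the expected cost at time \(h\) of the frozen coupling with parameters \((-1,\gamma_a)\), started at distance \(a\).
We claim that
\begin{equation}
\label{eqn-dpp}
E[\phi(D_{s+h})\mid\cH_s]\leq\Phi_h(D_s)\wedge\phi(D_s).
\end{equation}
Suppose that the first bound fails on an event \(A\in\cH_s\) of positive probability.
On \(A\), continue after time \(s\) with a fresh frozen coupling with parameters \((-1,\gamma_{D_s})\).
The result is bicausal and has a smaller cost at time \(s+h\), a contradiction.
The second bound follows in the same way from a synchronous continuation.

The second bound makes \(\phi(D)\) a supermartingale.
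Hence \(X=Y\) from \(\tau\) onward, and the characteristics there are those of \((1,\gamma_0)\).

Let \((\rho_s,\gamma_s)\) be as in Lemma \ref{lem-char}, and let \(m_s\) be the resulting bounded drift of \(\phi(D_s)\).
Since \(D\) never jumps below zero, \(\gamma_s\in\Gamma_{D_s}(\nu)\) for almost every \((s,\omega)\) with \(D_s>0\).
By Lebesgue's differentiation theorem, \(h^{-1}\int_s^{s+h}m_r\md r\to m_s\) in \(L^1\) for almost every \(s\).

For \(a>0\), the function \(\phi(|\cdot|)\) is the sum of a function in \(C_b^2(\R)\) and a bounded continuous function that vanishes on \([0,\infty)\).
Dynkin's formula, \eqref{eqn-small} and Lemma \ref{lem-gen} give \((\Phi_h(a)-\phi(a))/h\to\cA\phi(a)\).
Thus \eqref{eqn-dpp} implies \(m_s\leq\cA\phi(D_s)\) almost everywhere on \(\{D_s>0\}\).

Apply this to countably many \(\phi\) whose sets \(\{\phi''<0\}\) cover \((0,\infty)\).
For each of them, equality must hold in Lemma \ref{lem-gen}.
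This forces \(\rho_s\sigma^2=-\sigma^2\) and \(k_{\gamma_s}=k(D_s,\cdot)\) almost everywhere.
By Lemma \ref{lem-jump}, the jump measure \(\gamma_s\) is the nested jump measure at distance \(D_s\).
\end{proof}

The second lemma gives the duality, in a form that also compares different processes.
Let \(L'\) be another L\'evy process satisfying Assumption \ref{asmp-uni}, and mark its associated objects with a prime.

\begin{lem}[Duality]
\label{lem-dual}
Suppose that \(\sigma\geq\sigma'\) and \(k\geq k'\).
Let \(D\) and \(D'\) be the distances of independent nested couplings of \(L\) and \(L'\), with \(D_0\) and \(D'_0\) bounded.
Then
\[
E[D_t\wedge D'_0]\leq E[D_0\wedge D'_t]\qquad\text{for all }t\geq0.
\]
Equality holds when \(L'\) has the law of \(L\).
\end{lem}
\begin{proof}
\emph{Step 1.} We smooth the function \(a\wedge c\).
Let \(w_\eps\) be an even continuous probability density, unimodal at \(0\) and supported in \([-\eps,\eps]\).
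For \(a,c\geq0\), set
\[
\psi(a,c)=\frac12\int\bigl(|a+c+y|-|a-c+y|\bigr)w_\eps(y)\md y.
\]
This function is symmetric, vanishes for \(a=0\), and equals \(c\) for \(a\geq c+\eps\).
Also,
\[
-\partial_a^2\psi(a,c)=w_\eps(a-c)-w_\eps(a+c)\geq0.
\]
Hence \(\psi(\cdot,c)\in\sC^2\) and \(0\leq\psi(a,c)\leq a\wedge c\).
As \(\eps\downarrow0\), the function \(\psi\) converges uniformly to \(a\wedge c\).

Write \(\cA_1\psi\) and \(\cA_2\psi\) for the action of \(\cA\) on the first and second variable.
Both are non-positive, and \(\cA_1\psi\leq\cA_1'\psi\).
Extend \(k'\) to be odd in each variable.
In the difference \(\cA'_1\psi-\cA'_2\psi\), the Gaussian terms cancel.
The symmetry of \(k'\) then gives
\begin{equation}
\label{eqn-comm}
(\cA_1\psi-\cA'_2\psi)(a,c)\leq\Delta_\eps(a,c):=\int\bigl[k'(a-y,c)-k'(a,c+y)\bigr]w_\eps(y)\md y.
\end{equation}

\emph{Step 2.} We show that \(\Delta_\eps\to0\) uniformly on \(\{a\vee c\geq\eta\}\) for each \(\eta>0\).
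Let \(\delta<\eta/4\) and \(\eps<\delta/2\).

Suppose first that \(a\wedge c\geq\delta\).
The pairs \((a-y,c)\) and \((a,c+y)\) have the same difference.
Their minima are at least \(\delta/2\) and differ by \(|y|\).
By \eqref{eqn-k}, we obtain \(|\Delta_\eps|\leq\eps N'(\delta/2)\).

Suppose instead that \(a\wedge c<\delta\).
In each pair, the smaller absolute value is at most \(3\delta/2\), and the absolute values differ by at least \(\eta/2\).
By \eqref{eqn-kbound}, we obtain \(|\Delta_\eps|\leq3\delta N'(\eta/4)\).
Letting \(\eps\downarrow0\) and then \(\delta\downarrow0\) proves the claim.

\emph{Step 3.} Put \(F(s,t)=E[\psi(D_s,D'_t)]\).
For fixed \(c\), \eqref{eqn-mp} gives
\begin{equation}
\label{eqn-green}
E\int_0^\infty|\cA_1\psi(D_s,c)|\md s\leq E[\psi(D_0,c)]\leq E[D_0\wedge c].
\end{equation}
The corresponding bound holds for \(D'\).
These bounds justify Fubini's theorem below.
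Integrate over the triangle \(\{s,t\geq0,\ s+t\leq t_2\}\), using \eqref{eqn-mp} in each variable, and subtract the same identity for \(t_1<t_2\).
This yields
\[
\int_{t_1}^{t_2}[F(t,0)-F(0,t)]\md t=\iint_{t_1<s+t\leq t_2}E\bigl[(\cA_1\psi-\cA'_2\psi)(D_s,D'_t)\bigr]\md s\md t.
\]

On \(\{D_s\vee D'_t<\eta\}\), the quantity inside the expectation is at most \(|\cA'_2\psi(D_s,D'_t)|\1_{\{D_s<\eta\}}\).
By independence and \eqref{eqn-green} for \(D'\), this event contributes at most \(t_2\eta\).
On its complement we use \eqref{eqn-comm} and Step 2.
Letting \(\eps\downarrow0\) and then \(\eta\downarrow0\), we find
\[
\int_{t_1}^{t_2}\bigl(E[D_t\wedge D'_0]-E[D_0\wedge D'_t]\bigr)\md t\leq0.
\]
The integrand is right continuous, so the inequality follows.
When the two laws agree, exchange the roles of \(D\) and \(D'\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
By Theorem \ref{thm-exist} and Lemma \ref{lem-identify}, there is a coupling from each starting point that is both optimal and nested.
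Lemma \ref{lem-dual} gives \eqref{eqn-dual}.
We show that the law of any nested coupling is determined by its initial law.
It then follows that every nested coupling in \(\Pi_{\mathrm{bc}}(a)\) is optimal.
Uniqueness for the martingale problem also gives the strong Markov property \citep[Theorem 4.4.2]{EK86}.

\emph{Step 1.} We determine the law of \(D\).
For each \(c>0\), fix a nested coupling with initial distance \(c\), and call its distance \(D'\).
Put \(V_t(a,c)=E[a\wedge D'_t]\).
Let \(A\in\cH_s\) be an event of positive probability on which \(D_s\) is bounded.
Apply Lemma \ref{lem-dual} to \((D_{s+t})_{t\geq0}\) under \(P(\cdot\mid A)\).
As \(A\) is arbitrary,
\[
E[D_{s+t}\wedge c\mid\cH_s]=V_t(D_s,c).
\]
The functions \(\phi_c\) determine probability measures on \([0,\infty)\).
Thus \(D\) is Markov, and its transition probabilities are the same for all nested couplings.

\emph{Step 2.} We recover the pair before \(\tau\).
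By \eqref{eqn-U}, for \(t<\tau\) we have
\[
\Delta X_t=U(D_{t-},D_t),\qquad\Delta Y_t=\Delta X_t-\Delta D_t.
\]
The continuous martingale parts of \(X\) and \(Y\) cancel up to \(\tau\).
The L\'evy--It\^o decompositions of the two copies therefore give, for \(t<\tau\),
\begin{align}
X_t+Y_t={}&X_0+Y_0+2bt\notag\\
&+\lim_{\eps\downarrow0}\Bigl[\sum_{s\leq t}\bigl(\Delta X_s\1_{\{|\Delta X_s|>\eps\}}+\Delta Y_s\1_{\{|\Delta Y_s|>\eps\}}\bigr)-2t\int_{|u|>\eps}\chi\md\nu\Bigr].\label{eqn-sum}
\end{align}
Hence \((X,Y)|_{[0,\tau)}\) is a fixed measurable function of \((X_0,Y_0)\) and the path \(D\).

\emph{Step 3.} We treat the meeting, on the event \(\{0<\tau<\infty\}\).
If \(D_{\tau-}=0\), the stopping times \(\inf\{t:D_t\leq1/j\}\) are smaller than \(\tau\) and converge to it.
By quasi-left continuity, neither copy jumps at \(\tau\).

If \(D_{\tau-}>0\), apply the compensation formula to the jumps in Definition \ref{defn-gamma}(i).
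Given \(\cH_{\tau-}\), the meeting point has density proportional to \(f(z-X_{\tau-})\wedge f(z-Y_{\tau-})\).
Finally, \(X=Y\) from \(\tau\) onward.
Their common increments are independent of \(\cH_\tau\) and have the law of \(L\).
This determines the law of the pair.
\end{proof}

\section{Necessity of unimodality}
\label{sec-nec}

In this section \(\nu\) is an arbitrary L\'evy measure.
It may have atoms or a singular continuous part.

\begin{thm}[Necessity]
\label{thm-nec}
If \(\Pi_{\mathrm{bc}}(a)\) contains an optimal coupling for every \(a>0\), then Assumption \ref{asmp-uni} holds.
\end{thm}
\begin{proof}
\emph{Step 1.} We extract an optimal jump measure.
Fix \(a>0\) and an optimal coupling.
By \eqref{eqn-small} for the marginals, the measures \(t^{-1}P((X_t-a,Y_t)\in\cdot)\) are bounded and tight outside each neighbourhood of the origin as \(t\downarrow0\).
Along a sequence, they converge to a measure \(\gamma\) when tested against bounded continuous functions that vanish near the origin.
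We have \(\gamma\in\Gamma(\nu)\).
By Lemma \ref{lem-order}, \(a+u\geq v\) on the support of \(\gamma\).

For \(0<c<a\), the function \(g_c(u,v)=(c-|a+u-v|)^+\) is such a test function, and \(c-g_c=|a+u-v|\wedge c\).
Comparison with frozen couplings and \eqref{eqn-small} give
\begin{equation}
\label{eqn-max}
\int g_c\md\gamma\geq\int g_c\md\gamma'\qquad\text{for all }\gamma'\in\Gamma(\nu).
\end{equation}

\emph{Step 2.} Let \(\mathcal{I}\) be the family of non-empty open intervals \((v,a+u)\), where \((u,v)\) is in the support of \(\gamma\) or is the origin.
We claim that any two members \((y_1,x_1)\) and \((y_2,x_2)\) satisfy
\begin{equation}
\label{eqn-two}
|x_1-y_2|\geq\min\{x_1-y_1,\ x_2-y_2,\ a\}.
\end{equation}
Otherwise the members are distinct, and we choose \(c\) strictly between the two sides.
Then \(g_c\) vanishes near both corresponding points \((u_i,v_i)\), and is positive near \((u_1,v_2)\).

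Let \(\zeta_i\) be the normalized restriction of \(\gamma\) to a small neighbourhood of \((u_i,v_i)\), or the Dirac mass at the origin if \((u_i,v_i)=0\).
Denote its marginals by \(\zeta_i^u\) and \(\zeta_i^v\).
For small \(\eps>0\), the restriction to \(\R^2\setminus\{0\}\) of
\[
\gamma+\eps\bigl(\zeta_1^u\otimes\zeta_2^v+\zeta_2^u\otimes\zeta_1^v-\zeta_1-\zeta_2\bigr)
\]
belongs to \(\Gamma(\nu)\) and violates \eqref{eqn-max}.
This proves \eqref{eqn-two}.

We record two consequences.
First, if a subfamily of \(\mathcal{I}\) covers a compact interval \([p,q]\) with \(q-p<a\), then one of its members covers \([p,q]\).
If not, the first two members of a minimal finite subcover would satisfy \(y_1<p\leq y_2<x_1\leq q\) and \(x_1<x_2\), contrary to \eqref{eqn-two}.
Second, for \(z>a\),
\begin{equation}
\label{eqn-flux}
\gamma(v<z<a+u)\geq\gamma(a+u>z)-\gamma(v\geq z)=\nu((z-a,z)),
\end{equation}
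with equality if \(\nu(\{z\})=0\).

\emph{Step 3.} Suppose that \(N_+\) is not convex on \((0,\infty)\).
We find an interval whose mass increases when it is translated slightly.
There are \(\theta\in\R\) and \(0<z_1<z_2<z_3\) such that \(F(z)=\theta z+N_+(z)\) satisfies \(F(z_2)>F(z_1)\vee F(z_3)\).
By right continuity, we may take \(z_1\) and \(z_3\) to be continuity points.
All jumps of \(F\) are downward.
Thus \(F\) is lower semicontinuous, and \(z\mapsto F(z-)\) is upper semicontinuous.

Let \(\beta\) be the largest maximizer of \(F(z-)\) on \([z_1,z_3]\).
It lies in \((z_1,z_3)\).
Let \(\alpha\) be the smallest minimizer of \(F\) on \([0,\beta)\), where \(F(0)\) may be infinite.
It exists because \(F(\beta-)>F(z_1)\).
Put \(W=(\alpha,\beta)\).
Whenever \(\alpha+s\geq0\),
\[
\nu(W+s)=F(\alpha+s)-F((\beta+s)-)+\theta(\beta-\alpha).
\]
In particular, \(\nu(W)<\infty\).
The choices of \(\alpha\) and \(\beta\) give some \(\eta>0\) such that \(\nu(W+s)>\nu(W)\) for \(0<s\leq4\eta\).
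If \(\alpha>0\), we may require the same for \(-4\eta\leq s<0\), together with \(4\eta<\alpha\).
We also require \(4\eta<\beta-\alpha\).

\emph{Step 4.} We choose the initial distance.
Let \(a=\beta-\alpha-\eps\) with \(0<\eps<\eta\), so that \(a>3\eta\).
Put
\[
I_-=[\beta-4\eta,\beta-\eta],\qquad I_+=[\beta+\eta,\beta+4\eta].
\]
The sets \(\{z:\nu((z-a,z))>\nu(W)\}\) are open and increase as \(\eps\downarrow0\).
By Step 3 and compactness, we can fix \(\eps\) so that this set contains \(I_+\), and also contains \(I_-\) if \(\alpha>0\).
Choose \(z_0\in(\beta-\eps,\beta)\) with \(\nu(\{z_0\})=0\).
Then \(z_0>a\) and \((z_0-a,z_0)\subseteq W\).

Apply Steps 1 and 2 with this \(a\).
By \eqref{eqn-flux}, the intervals containing \(z_0\) have \(\gamma\)-mass at most \(\nu(W)\).
Those containing a given point of \(I_+\) have strictly larger mass.
Hence \(I_+\) is covered by members of \(\mathcal{I}\) that avoid \(z_0\).
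The same is true of \(I_-\).
For \(\alpha>0\) this follows by the same argument, and for \(\alpha=0\) we use the member \((0,a)\).

By the covering property, there are members \((y_1,x_1)\supset I_-\) and \((y_2,x_2)\supset I_+\) that avoid \(z_0\).
Both are longer than \(3\eta\), and
\[
\beta-\eta<x_1\leq z_0\leq y_2<\beta+\eta.
\]
This contradicts \eqref{eqn-two}.
Therefore \(N_+\) is convex.
Since \((a-Y,a-X)\) is an optimal coupling for \(-L\), the function \(N_-\) is convex as well.
\end{proof}

\section{The fastest coupling time}
\label{sec-time}

Any bicausal coupling can be continued synchronously after its meeting time.
Taking \(\phi=\1_{(0,\infty)}\), we see that the nested coupling minimizes \(P(\tau>t)\) for every \(t\).
We write \(P_a\) for its law from \((a,0)\).
Let \(S\) be the symmetric L\'evy process with Gaussian variance \(\sigma^2\) and L\'evy density \((f(u)+f(-u))/2\).
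Then \(E[e^{i\theta S_t}]=|E[e^{i\theta L_t}]|\).

\begin{thm}
\label{thm-time}
Under Assumption \ref{asmp-uni}, the function \(a\mapsto P_a(\tau>t)\) is concave, and \eqref{eqn-time} holds for all \(a,t>0\).
\end{thm}
\begin{proof}
Put \(V^L_t(a,c)=E_a[D_t\wedge c]\).
By \eqref{eqn-dual}, this is concave in \(a\).
The same is then true of \(P_a(\tau>t)=\lim_{c\downarrow0}V^L_t(a,c)/c\).

\emph{Step 1.} Consider the nested coupling of \(S\).
The intervals in Definition \ref{defn-gamma}(ii) and (iii) are centred at \(a/2\), so the two copies make opposite jumps before \(\tau\).
By \eqref{eqn-sum}, \(X_t+Y_t=a\) for \(t<\tau\).
Therefore
\[
P_a(\tau>t)=P(X_t>a/2)-P(Y_t>a/2)=P(|S_t|\leq a/2).
\]
Here we used that \(S_t\) has no atom away from zero.
Concavity in \(a\) now gives the last inequality in \eqref{eqn-time}.
For the process \(S/2\), the same formula gives \(P(|S_t|\leq a)\).

\emph{Step 2.} Write \(d=|a-c|\) and \(m=a\wedge c\).
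For a symmetric L\'evy measure, convexity of the tails shows that the infimum in \eqref{eqn-k} is attained at \(p=q\).
Thus the kernels of \(S/2\), \(L\) and \(S\) satisfy
\[
k^{S/2}(a,c)=\int_0^mN(d+2s)\md s\leq k(a,c)\leq\int_0^mN(d/2+s)\md s=k^S(a,c).
\]
The first inequality uses \(p,q\leq d\), and the second uses \(p=q=d/2\).
The Gaussian coefficients are \(\sigma/2\), \(\sigma\) and \(\sigma\).
Lemma \ref{lem-dual} and \eqref{eqn-dual} give
\[
V_t^S(a,c)\leq V_t^L(a,c)\leq V_t^{S/2}(a,c).
\]
Divide by \(c\), let \(c\downarrow0\), and apply Step 1.
\end{proof}

We end with two examples of infinite activity.

\begin{cor}
\label{cor-examples}
\begin{enumerate}[(i)]
\item Let \(L\) be \(\alpha\)-stable with arbitrary skewness, where \(0<\alpha<2\) and \(|E[e^{i\theta L_1}]|=e^{-|\theta|^\alpha}\).
There is a constant \(C\in[1,2]\), depending only on \(L\), such that
\[
\min_{\Pi_{\mathrm{bc}}(a)}P(\tau>t)\sim C\,\frac{\Gamma(1+1/\alpha)}{\pi}\,a\,t^{-1/\alpha}\qquad\text{as }t\to\infty.
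\]
\item Let \(L\) be the gamma process, with \(f(u)=u^{-1}e^{-u}\1_{\{u>0\}}\).
Then
\[
\min_{\Pi_{\mathrm{bc}}(a)}P(X_1\neq Y_1)\geq\frac{1+o(1)}{\pi}\,a\log\frac1a\qquad\text{as }a\downarrow0,
\]
whereas the minimum over all couplings is \(1-e^{-a}\).
\end{enumerate}
\end{cor}
\begin{proof}
For (i), a deterministic drift does not affect the distance.
Scaling therefore gives \(P_a(\tau>t)=\Psi(at^{-1/\alpha})\), where \(\Psi\) is concave and \(\Psi(0)=0\).
Hence \(\Psi(x)/x\) has a limit as \(x\downarrow0\).
The density of \(S_1\) is continuous and equals \(\Gamma(1+1/\alpha)/\pi\) at zero.
The bounds on \(C\) follow from \eqref{eqn-time}.

For (ii), \(L_1\) is exponential, so the total variation distance between \(L_1\) and \(a+L_1\) is \(1-e^{-a}\).
The characteristic function of \(S_1\) is \((1+\theta^2)^{-1/2}\).
Its density is \(K_0(|x|)/\pi\), where \(K_0\) is the modified Bessel function, and \(K_0(x)\sim\log(1/x)\) as \(x\downarrow0\).
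The first inequality in \eqref{eqn-time} gives the claim.
\end{proof}

\end{document}
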